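\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Jaeger's circular flow conjecture for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaeger conjectured that every $4p$-edge-connected graph has an orientation in which the outdegree and the indegree of each vertex agree modulo $2p+1$. The conjecture is false for every $p\ge 3$. For the random $(4p+1)$-regular graph, its conclusion was known to hold with high probability when $p=1$, when $p=2$ and when $p$ is sufficiently large. We prove it for every $p\ge 3$, which settles the problem for all $p$. We also show that, for large $p$, the threshold for such orientations in random regular graphs of odd degree is $4p-(4\mathsf P_*+o(1))\sqrt p$, where $\mathsf P_*$ is the Parisi constant. The main proof combines the decomposition of random regular graphs into perfect matchings with a planted bisection and an information inequality for cuts.
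\end{abstract}

\maketitle

\section{Introduction}

A central theme in the theory of nowhere-zero flows is that highly edge-connected graphs have orientations with prescribed arithmetic properties. For an integer $p\ge 1$, a \emph{modulo $(2p+1)$-orientation} of a graph is an orientation in which $d^+(v)-d^-(v)$ is divisible by $2p+1$ for every vertex $v$. A graph has such an orientation if and only if its circular flow number is at most $2+1/p$. Jaeger proposed the following sufficient condition.

\begin{conjecture}[Jaeger~\cite{Jae84,Jae88}]\label{conj:J}
For every $p\ge 1$, every $4p$-edge-connected graph has a modulo $(2p+1)$-orientation.
\end{conjecture}

The case $p=1$ is Tutte's $3$-flow conjecture, and the case $p=2$ implies Tutte's $5$-flow conjecture. Thomassen~\cite{Tho12} proved that some edge-connectivity depending only on $p$ is sufficient, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} showed that $6p$ is enough. However, Han, Li, Wu and Zhang~\cite{HLWZ18} disproved Conjecture~\ref{conj:J} for every $p\ge 3$.

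It is natural to ask whether the conjecture nevertheless holds for typical graphs. The conjecture reduces to $(4p+1)$-regular graphs (see~\cite{AP11}), and the random regular graph $G(n,d)$ is $d$-connected with high probability for every fixed $d\ge 3$ (see~\cite{Wor99}). The question is therefore whether $G(n,4p+1)$ has a modulo $(2p+1)$-orientation with high probability. Alon and Pra\l at~\cite{AP11} gave a positive answer for all $p$ above some large constant $p_0$ by a spectral argument. Using small subgraph conditioning, Pra\l at and Wormald~\cite{PW20} solved the case $p=1$, and Delcourt, Huq and Pra\l at~\cite{DHP} solved the case $p=2$. To the best of our knowledge, the range $3\le p\le p_0$ has remained open.

Our first main result covers this range.

\begin{thm}\label{thm:main-a}
Fix integers $p\ge 3$ and $d\ge 4p$. Then, with high probability, the random regular graph $G(n,d)$ has a strongly connected modulo $(2p+1)$-orientation.
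\end{thm}

Together with~\cite{DHP,PW20}, Theorem~\ref{thm:main-a} shows that, \emph{for every $p\ge 1$, with high probability, $G(n,4p+1)$ has a modulo $(2p+1)$-orientation}. The proof treats all $p\ge 3$ at once and needs no computer assistance. By a theorem of Li, Thomassen, Wu and Zhang~\cite{LTWZ18}, strong connectivity means that the circular flow number is in fact strictly smaller than $2+1/p$.

Our second result locates the true threshold when $p$ is large. Graphs with even degrees have Eulerian orientations, so only odd degrees are of interest. We write $\mathsf P_*\approx 0.7632$ for the Parisi constant, as in~\cite{DMS17}.

\begin{thm}\label{thm:main-b}
For every $\eta>0$, there is $p_1$ such that the following holds for every fixed $p\ge p_1$ and every fixed odd $d\ge 3$.
\begin{enumerate}
\item[(i)] If $d\ge 4p-(4\mathsf P_*-\eta)\sqrt p$, then with high probability $G(n,d)$ has a modulo $(2p+1)$-orientation.
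\item[(ii)] If $d\le 4p-(4\mathsf P_*+\eta)\sqrt p$, then with high probability $G(n,d)$ has no such orientation.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main-b} is much the easier of the two. It follows from a short spectral lemma and a theorem of Dembo, Montanari and Sen~\cite{DMS17}. Most of the paper concerns Theorem~\ref{thm:main-a}, where the degree may be as small as $13$.

\subsection{Outline of the proofs.}
In a modulo $(2p+1)$-orientation of a $(4p+1)$-regular graph, half of the vertices have net outflow $2p+1$, and the other half have net outflow $-(2p+1)$. Once this bisection is chosen, the existence of the orientation is a max-flow problem. As in~\cite{AP11}, we thus look for a bisection for which no cut is overloaded.

\medskip\noindent\textbf{Every $p\ge 3$.}
We start from the idea used by Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW-IZ} to construct independent spanning trees in sparse random regular graphs. They replace $G(n,d)$ by a union of edge-disjoint perfect matchings, compute in a model where the pieces are overlaid independently, and give different roles to different matchings. In our setting, one matching $M_0$ is set aside, and we only consider the $2^{n/2}$ bisections which separate the ends of each of its edges. For any of them, $M_0$ carries one unit of flow per vertex. The other $D=4p$ matchings are independent of $M_0$ and have to carry $D/2$ units per vertex.

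A typical bisection cuts only half of the edges of these $D$ matchings, which leaves no room. We therefore plant a bisection cutting a proportion $(1+\theta)/2$ of each of them, where $\theta=(2D)^{-1/2}$. A second moment computation shows that this changes the model so little that an event which is likely after planting has probability $n^{-O(1)}$ before planting. Concentration then raises this probability to $1-o(1)$. This way of combining the second moment with concentration goes back to Frieze~\cite{Fri90}, and its use for planted models to Achlioptas and Coja-Oghlan~\cite{AC08}. A closely related second moment computation for cuts appears in~\cite{CLMS22}.

It remains to control all cuts in the planted model. A union bound, as in the work of Bollob\'as on the isoperimetric number~\cite{Bol88} (see also~\cite{BS18}), shows that for every vertex set the two ends of a random edge share little information. The main new ingredient is Lemma~\ref{lem:key}, which deduces from this that no large set is overloaded whenever $D\ge 12$. Small sets are handled by their sparsity.

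\medskip\noindent\textbf{Large $p$.}
Here the eigenvalues alone suffice. We show that every bisection can support a flow per vertex which is within an additive constant of its average number of crossing edges per vertex. Hence the maximum bisection determines the threshold.

\subsection{Notation and terminology.}
Logarithms are natural, and $[n]=\{1,\dots,n\}$. The graph $G(n,d)$ is uniformly distributed over simple $d$-regular graphs on $[n]$. The parameters $p$ and $d$ are fixed, $n$ tends to infinity with $dn$ even, and implicit constants may depend on $p$ and $d$. An event holds \emph{with high probability} if its probability tends to $1$. In particular, $n$ is even whenever $d$ is odd or perfect matchings are involved.

For a multigraph $G$ and a vertex set $S$, we write $\partial_G(S)$ for the number of edges with exactly one end in $S$. For a real function $x$ on the vertices, we set $x(S)=\sum_{v\in S}x(v)$. A \emph{bisection} is a function $x:[n]\to\{-1,1\}$ with $x([n])=0$, and it \emph{cuts} an edge $uv$ if $x(u)\ne x(v)$.

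\subsection{Organisation of the paper.}
Section~\ref{sec:prelims} collects the tools we need. Theorem~\ref{thm:main-a} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:main-b} in Section~\ref{sec:large}. Section~\ref{sec:conclusion} discusses open problems. An elementary inequality (Lemma~\ref{lem:numeric}) is proved in Appendix~\ref{sec:appendix}.

\section{General preliminaries}\label{sec:prelims}

\noindent\textbf{Orientations with prescribed degrees.}
We use the following form of a theorem of Hakimi.

\begin{theorem}[see~\cite{Hak65}]\label{thm:Hakimi}
Let $G$ be a multigraph on $[n]$, and let $b:[n]\to\mathbb Z$ satisfy $b([n])=0$ and $b(v)\equiv\deg(v)\pmod 2$ for every $v$. Then, $G$ has an orientation with $d^+(v)-d^-(v)=b(v)$ for every $v$ if and only if $b(S)\le\partial_G(S)$ for every $S\subseteq[n]$.
\end{theorem}

In such an orientation, exactly $(\partial_G(S)-b(S))/2$ edges enter $S$. Hence the orientation is strongly connected if the inequality is strict for every non-empty $S\ne[n]$.

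\medskip\noindent\textbf{Unions of perfect matchings.}
Let $G^*(n,d)$ be the multigraph formed by $d$ independent uniformly random perfect matchings on $[n]$. Part (a) below is a classical contiguity result~\cite{Jan95,MRRW97}; see~\cite[Corollary~4.17]{Wor99}. Part (b) is a special case of the random overlay lemma used in~\cite{HLMPW-IZ}; see~\cite[Lemma~2.10]{HLMPW-mon}.

\begin{theorem}\label{thm:contiguity}
Fix $d\ge 3$.
\begin{enumerate}
\item[(a)] A graph property holds with high probability for $G(n,d)$ if and only if it holds with high probability for $G^*(n,d)$ conditioned on being simple.
\item[(b)] The multigraph $G^*(n,d)$ is simple with probability $\e^{-d(d-1)/4}+o(1)$.
\end{enumerate}
Consequently, a property which holds with high probability for $G^*(n,d)$ does so for $G(n,d)$.
\end{theorem}

\noindent\textbf{Concentration.}
A \emph{switching} replaces two edges of a perfect matching by two other edges covering the same four vertices. The next lemma is standard; compare~\cite[Theorem~2.19]{Wor99}.

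\begin{lemma}\label{lem:Azuma}
Let $\Phi$ be a function of $D$ independent uniformly random perfect matchings on $[n]$ which changes by at most $2$ under a switching in one of them. Then, $\Prob(|\Phi-\E\Phi|\ge a)\le 2\exp(-a^2/(4Dn))$ for every $a>0$.
\end{lemma}
\begin{proof}
Expose the matchings one after another, revealing at each step the partner of the smallest unmatched vertex. Given two possible partners, transposing them is a bijection between the corresponding completions, and it acts as a single switching. Thus the Doob martingale has $Dn/2$ increments, each at most $2$ in absolute value, and Azuma's inequality applies.
\end{proof}

\noindent\textbf{Entropy and information.}
We write $H$ for entropy, $\KL(\cdot\|\cdot)$ for relative entropy, and $I(\cdot\,;\cdot)$ and $I(\cdot\,;\cdot\mid\cdot)$ for mutual information and its conditional version. We use the chain rule, the convexity of relative entropy, and the following consequence of Jensen's inequality, valid for every positive function $\omega$:
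\begin{equation}\label{eq:Gibbs}
\KL(\mu\|\nu)\ge \E_\mu\log\omega-\log\E_\nu\,\omega.
\end{equation}
For $w\in[0,1]$, define
\[
h(w)=-w\log w-(1-w)\log(1-w)\qquad\text{and}\qquad \psi(w)=\frac{2(1-2w)}{\log((1-w)/w)},
\]
extended by continuity, so that $\psi(0)=\psi(1)=0$ and $\psi(1/2)=1$. For $w\in(0,1)$ and $z=(1-2w)^2$, we have
\begin{equation}\label{eq:series}
h(w)=\log 2-\sum_{j\ge1}\frac{z^j}{2j(2j-1)}\qquad\text{and}\qquad \frac1{\psi(w)}=\sum_{j\ge0}\frac{z^j}{2j+1}.
\end{equation}
In particular, $\psi\le 1$ and $\psi$ is increasing on $[0,1/2]$. The refined Pinsker inequality~\cite{OW05} states that
\begin{equation}\label{eq:Pinsker}
\KL(\mathrm{Ber}(a)\|\mathrm{Ber}(w))\ge \frac{2(a-w)^2}{\psi(w)}\qquad\text{for all } a\in[0,1]\text{ and } w\in(0,1).
\end{equation}

\begin{lemma}\label{lem:cov}
For any two $\{0,1\}$-valued random variables $P$ and $Q$,
\[\Cov(P,Q)^2\le \tfrac12\Var(P)\,\psi(\E Q)\,I(P;Q).\]
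\end{lemma}
\begin{proof}
We may assume that $w=\E Q\in(0,1)$. Set $A=\E[Q\mid P]$. By~\eqref{eq:Pinsker},
\[I(P;Q)=\E\,\KL(\mathrm{Ber}(A)\|\mathrm{Ber}(w))\ge 2\Var(A)/\psi(w).\]
Moreover, $\Cov(P,Q)^2=\Cov(P,A)^2\le\Var(P)\Var(A)$.
\end{proof}

\noindent\textbf{Types of random matchings.}
Fix a finite set $\Omega$ and a labelling $\tau:[n]\to\Omega$, and let $\pi$ be the law of the label of a uniformly random vertex. The \emph{type} of a perfect matching $M$ is the law of $(\tau(U),\tau(U'))$, where $U$ is a uniformly random vertex and $U'$ is its partner in $M$. A type $\mu$ is a symmetric distribution on $\Omega^2$ with both marginals equal to $\pi$. For such a distribution, we write $I(\mu)=\KL(\mu\|\pi\otimes\pi)=2H(\pi)-H(\mu)$. There are at most $(n+1)^{|\Omega|^2}$ types.

\begin{lemma}\label{lem:types}
If $\mu$ is the type of some perfect matching, then a uniformly random perfect matching has type $\mu$ with probability $\exp(-nI(\mu)/2+O(\log n))$. The implicit constant depends only on $|\Omega|$.
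\end{lemma}
\begin{proof}
Order $\Omega$ arbitrarily, and set $n_a=n\pi(a)$ and $n_{ab}=n\mu(a,b)$. The number of perfect matchings of type $\mu$ is
\[
\frac{\prod_a n_a!}{\prod_{a<b}n_{ab}!\,\prod_a 2^{n_{aa}/2}(n_{aa}/2)!},
\]
and the total number of perfect matchings is $n!/(2^{n/2}(n/2)!)$. For even $m\le n$, we have $2^{m/2}(m/2)!=\sqrt{m!}\,\e^{O(\log n)}$. Hence the probability in question is
\[
\e^{O(\log n)}\bigg(\frac{n!}{\prod_{a,b}n_{ab}!}\bigg)^{1/2}\bigg(\frac{n!}{\prod_a n_a!}\bigg)^{-1}=\exp\Big(\frac n2H(\mu)-nH(\pi)+O(\log n)\Big).\qedhere
\]
\end{proof}

\noindent\textbf{Eigenvalues and maximum bisections.}
The last two results are needed only for Theorem~\ref{thm:main-b}. For a regular graph $G$, let $\lambda(G)$ be the largest absolute value of an eigenvalue of its adjacency matrix on the orthogonal complement of the all-ones vector. Let $\mathrm{mb}(G)$ be the largest number of edges cut by a bisection.

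\begin{theorem}[Friedman~\cite{Fri08}]\label{thm:Friedman}
For fixed $d\ge3$ and $\eta>0$, with high probability, $\lambda(G(n,d))\le 2\sqrt{d-1}+\eta$.
\end{theorem}

\begin{theorem}[Dembo, Montanari and Sen~\cite{DMS17}]\label{thm:DMS}
For every $\eta>0$, there is $d_0$ such that, for every fixed $d\ge d_0$, with high probability,
\[\Big|\frac2n\,\mathrm{mb}(G(n,d))-\frac d2-\mathsf P_*\sqrt d\,\Big|\le\eta\sqrt d.\]
\end{theorem}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main-a}: orientations for every $p\ge 3$}{Proof of Theorem 1}}\label{sec:main}

We derive Theorem~\ref{thm:main-a} from the following statement about cuts.

\begin{theorem}\label{thm:cuts}
Fix $p\ge3$. With high probability, $G\sim G^*(n,4p+1)$ has a bisection $x$ such that $\partial_G(S)>(2p+1)x(S)$ for every non-empty $S\subsetneq[n]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main-a} assuming Theorem~\ref{thm:cuts}]
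If $d$ is even, then $G(n,d)$ is connected with high probability, and we orient it along an Euler tour. Suppose that $d$ is odd. By Theorem~\ref{thm:contiguity}, it is enough to consider $G^*(n,d)$. Apply Theorem~\ref{thm:cuts} and then Theorem~\ref{thm:Hakimi} with $b=(2p+1)x$ to the first $4p+1$ matchings. With high probability, this gives a strongly connected modulo $(2p+1)$-orientation of their union. The number of remaining matchings is even, so their union can be oriented with $d^+(v)=d^-(v)$ for every $v$. The two orientations together have the required properties.
\end{proof}

For the rest of the section, we fix $p\ge 3$ and set
\[D=4p\ge12\qquad\text{and}\qquad\theta=\frac1{\sqrt{2D}}.\]

\subsection{An information inequality for cuts}
Let $\cP$ be the set of laws of quadruples $(X,Y,X',Y')$ such that $X$ is uniform on $\{-1,1\}$, $Y$ takes values in $\{0,1\}$, and $(X,Y,X',Y')$ has the same law as $(X',Y',X,Y)$. In our application, $(X,Y)$ and $(X',Y')$ describe the two ends of a random edge: $X$ is the side of the bisection, and $Y$ indicates membership in a set $S$. For $\mu\in\cP$, define
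\begin{equation}\label{eq:params}
\begin{gathered}
s=\E[Y\mid X=1],\qquad t=\E[Y\mid X=-1],\qquad \delta=s-t,\qquad K=h(s)+h(t),\\
\Delta=I(X,Y;X',Y')-I(X;X').
\end{gathered}
\end{equation}
All of these are continuous functions on the compact set $\cP$.

We first record an elementary inequality, whose proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:numeric}
Let $0\le t\le s$ with $0<s+t\le1$. Set $\delta=s-t$, $K=h(s)+h(t)$,
\[W=2s(1-s)+2t(1-t),\qquad u=4t(1-s)\qquad\text{and}\qquad\psi_*=\psi(\min\{s+t,1/2\}).\]
Then, $K(\psi_*+\delta^2)<1.5\,W+3u+1.22\,\delta^2$.
\end{lemma}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Suppose that $\mu\in\cP$ satisfies $\E[XX']=-\theta$, $0<\E Y<1$ and $D\Delta\le K$. Then,
\[\Prob(Y\ne Y')>\delta/2.\]
\end{lemma}
\begin{proof}
The statement is trivial if $\delta<0$, so assume that $t\le s$. Replacing $(X,Y,X',Y')$ by $(-X,1-Y,-X',1-Y')$ turns $(s,t)$ into $(1-t,1-s)$, and preserves both the hypotheses and the conclusion. Thus we may also assume that $s+t\le 1$. Define $W$, $u$ and $\psi_*$ as in Lemma~\ref{lem:numeric}, and set $\sigma=\E Y=(s+t)/2$ and $g=\delta(1-\delta)$. Expanding the definitions gives
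\begin{equation}\label{eq:identities}
W=2g+u,\qquad 4\sigma(1-\sigma)=W+\delta^2,\qquad \E\Var(Y\mid X)=\E\Var(Y'\mid X')=W/4.
\end{equation}

First, we split the information. Set $I_1=I(Y;Y'\mid X)$ and $I_2=I(X;Y'\mid X')$. By the chain rule,
\[I(X,Y;X',Y')=I(X;X')+I(X;Y'\mid X')+I(Y;X',Y'\mid X)\ge I(X;X')+I_2+I_1.\]
Therefore,
\begin{equation}\label{eq:budget}
I_1+I_2\le\Delta\le K/D.
\end{equation}

Next, we split $\E[YY']$ in the same way. Let $f(X)=\E[Y\mid X]=\sigma+\delta X/2$, and define
\[C_1=\E\Cov(Y,Y'\mid X)\qquad\text{and}\qquad C_2=\E\Cov(\mathbf 1_{X=1},Y'\mid X').\]
Conditioning first on $X$ and then on $X'$, we obtain
\[\E[YY']=C_1+\E[f(X)Y']=C_1+\delta C_2+\E[f(X)f(X')]=C_1+\delta C_2+\sigma^2-\theta\delta^2/4.\]
Since $\Prob(Y\ne Y')=2\sigma-2\E[YY']$, the identities~\eqref{eq:identities} yield
\begin{equation}\label{eq:slack}
2\Prob(Y\ne Y')-\delta=g+u+\theta\delta^2-4(C_1+\delta C_2).
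\end{equation}

We now bound the two covariances. Each value of $X$ has probability $1/2$, so $\E[Y'\mid X]\le2\sigma=s+t$, and hence $\psi(\E[Y'\mid X])\le\psi_*$. Apply Lemma~\ref{lem:cov} with $(P,Q)=(Y,Y')$ conditionally on $X$, and average using the Cauchy--Schwarz inequality and~\eqref{eq:identities}. This gives $C_1\le\sqrt{W\psi_*I_1/8}$. The same argument with $(P,Q)=(Y',\mathbf 1_{X=1})$ conditionally on $X'$, together with $\psi\le1$, gives $C_2\le\sqrt{WI_2/8}$. By the Cauchy--Schwarz inequality and~\eqref{eq:budget},
\[4(C_1+\delta C_2)\le\sqrt{2W(\psi_*+\delta^2)(I_1+I_2)}\le\sqrt{2WK(\psi_*+\delta^2)/D}.\]
Multiplying~\eqref{eq:slack} by $\sqrt D$, and using $D\ge12$ and $\theta\sqrt D=1/\sqrt2$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\Big(\sqrt{12}\,(g+u)+\frac{\delta^2}{\sqrt2}\Big)^2>2WK(\psi_*+\delta^2).
\end{equation}

If $W=0$, then $(s,t)=(1,0)$ and~\eqref{eq:goal} is clear. Suppose that $W>0$. By~\eqref{eq:identities}, we have $g+u\ge W/2$ and
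\[(g+u)^2=W\Big(\frac g2+\frac{3u}4\Big)+\frac{u^2}4.\]
Hence the left-hand side of~\eqref{eq:goal} is at least
\[12(g+u)^2+2\sqrt6\,(g+u)\delta^2\ge W(6g+9u+\sqrt6\,\delta^2)\ge 2W(1.5\,W+3u+1.22\,\delta^2).\]
Now~\eqref{eq:goal} follows from Lemma~\ref{lem:numeric}.
\end{proof}

We will apply Lemma~\ref{lem:key} in the following stable form.

\begin{lemma}\label{lem:stable}
For every $\eps\in(0,1/2)$, there is $\gamma>0$ such that every $\mu\in\cP$ with
\[|\E[XX']+\theta|\le\gamma,\qquad \eps\le\E Y\le1-\eps\qquad\text{and}\qquad D\Delta\le K+\gamma\]
satisfies $\Prob(Y\ne Y')\ge\delta/2+\gamma$.
\end{lemma}
\begin{proof}
Otherwise, take a counterexample for each $\gamma=1/j$ with $j\in\mathbb N$. By compactness and continuity, a subsequential limit of these laws contradicts Lemma~\ref{lem:key}.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:cuts}}{Proof of Theorem 3.1}}
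Set $d=D+1$ and $\eps=1/(12d^2)$, and let $\gamma$ be given by Lemma~\ref{lem:stable}. Write $G$ as the union of independent uniformly random perfect matchings $M_0,M_1,\dots,M_D$, and let $G'$ be the union of $M_1,\dots,M_D$. Denote by $\cL$ the family of sets $S$ with $\eps n\le|S|\le(1-\eps)n$.

\medskip\noindent\textbf{Step 1: Small sets.}

\begin{claim}\label{cl:small}
With high probability, $\partial_G(S)>(2p+1)|S|$ for every $S$ with $1\le|S|\le\eps n$.
\end{claim}
\begin{proof}
Fix a set $S$ of size $m\le\eps n$. There are at most $dm^2/2$ pairs $(i,e)$ with $0\le i\le D$ and $e$ a two-element subset of $S$. For any $2m$ such pairs, the probability that $e\in M_i$ for all of them is at most $(n-4m)^{-2m}\le(2/n)^{2m}$. Hence the expected number of $m$-sets spanning at least $2m$ edges is at most
\[\Big(\frac{\e n}m\Big)^m\Big(\frac{\e dm}4\Big)^{2m}\Big(\frac2n\Big)^{2m}=\Big(\frac{\e^3d^2m}{4n}\Big)^m\le\Big(\frac m{2\eps n}\Big)^m\le\frac{m}{2^m\eps n}.\]
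The sum of these bounds is $O(1/n)$. Finally, a non-empty set $S$ spanning fewer than $2|S|$ edges satisfies $\partial_G(S)>(d-4)|S|\ge(2p+1)|S|$.
\end{proof}

\noindent\textbf{Step 2: Planting a bisection.}
In Steps 2 and 3, we condition on $M_0$; by symmetry, the estimates do not depend on its value. Let $\cX$ be the set of the $2^{n/2}$ bisections which cut every edge of $M_0$.

Choose an integer $\ell=(1+\theta)n/4+O(1)$ with $n/2-\ell$ even, and define $\theta_n=\theta+O(1/n)$ by $\ell=(1+\theta_n)n/4$. We say that a perfect matching is \emph{adapted} to a bisection $x$ if $x$ cuts exactly $\ell$ of its edges. Such matchings exist by the choice of parity. We call $x$ \emph{planted} if each of $M_1,\dots,M_D$ is adapted to $x$.

With respect to the labelling $x$, an adapted matching has the type of a pair $(X,X')$ of uniform signs with $\E[XX']=-\theta_n$. The mutual information of this pair is
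\[J=\frac{1+\theta_n}2\log(1+\theta_n)+\frac{1-\theta_n}2\log(1-\theta_n).\]
By Lemma~\ref{lem:types}, a uniformly random perfect matching is adapted to $x$ with probability
\begin{equation}\label{eq:q}
q=\exp(-nJ/2+O(\log n)),
\end{equation}
which does not depend on $x$. Let $Z$ be the number of planted bisections in $\cX$, so that $\E Z=2^{n/2}q^D$.

\begin{claim}\label{cl:second}
We have $\E[Z^2]\le n^{O(1)}(\E Z)^2$.
\end{claim}
\begin{proof}
Fix $x_1,x_2\in\cX$ and set $\rho=\frac1n\sum_vx_1(v)x_2(v)$. Let $q(x_1,x_2)$ be the probability that a uniformly random perfect matching is adapted to both $x_1$ and $x_2$. Label each vertex $v$ by $(x_1(v),x_2(v))$, and let $\pi$ be the law of the label of a random vertex. Consider the type $\mu$ of a matching adapted to both bisections, viewed as the law of $(X_1,X_2,X_1',X_2')$, and define
\[\omega=(1-\theta_nX_1X_1')(1-\theta_nX_2X_2').\]
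Then $\E_\mu\log\omega=2J$. Moreover, under $\pi$ the signs $X_1$ and $X_2$ have mean $0$ and their product has mean $\rho$, so $\E_{\pi\otimes\pi}\,\omega=1+\theta_n^2\rho^2$. By~\eqref{eq:Gibbs}, $I(\mu)\ge2J-\theta_n^2\rho^2$. Summing the estimate of Lemma~\ref{lem:types} over the polynomially many types, and using~\eqref{eq:q} and $D\theta^2=1/2$, we get
\[\Big(\frac{q(x_1,x_2)}{q^2}\Big)^D\le\exp\Big(\frac{Dn\theta_n^2\rho^2}2+O(\log n)\Big)=n^{O(1)}\e^{n\rho^2/4}.\]
The ratio $\E[Z^2]/(\E Z)^2$ is the mean of the left-hand side over independent uniform $x_1,x_2\in\cX$. For such $x_1,x_2$, the overlap $\rho$ is the average of $n/2$ independent uniform signs, one for each edge of $M_0$. It takes at most $n/2+1$ values, and Hoeffding's inequality gives $\Prob(\rho=r)\le\e^{-nr^2/4}$ for each of them. The claim follows.
\end{proof}

\noindent\textbf{Step 3: Large sets.}
For $x\in\cX$, define
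\[\Phi_x=\min_{S\in\cL}\big(\partial_{G'}(S)-2p\,x(S)\big),\qquad\text{and set}\qquad\Phi=\max_{x\in\cX}\Phi_x.\]

\begin{claim}\label{cl:planted}
For every $x\in\cX$, we have $\Prob(\Phi_x\ge\gamma n\mid x\text{ is planted})\ge 1-\e^{-\gamma n/2+O(\log n)}$.
\end{claim}
\begin{proof}
Condition on $x$ being planted. Then $M_1,\dots,M_D$ are independent and uniform among the matchings adapted to $x$.

Fix $S\subseteq[n]$, and label each vertex $v$ by $(x(v),\mathbf 1_{v\in S})$. Let $\mu_i$ be the type of $M_i$, and set $\mu_S=\frac1D\sum_{i=1}^D\mu_i\in\cP$. We use the notation~\eqref{eq:params} for $\mu_S$. The numbers $s$ and $t$ are the proportions of the two sides of $x$ which lie in $S$; in particular, they are not random. We also have $\E Y=|S|/n$, $\E[XX']=-\theta_n$ and $\Delta=I(\mu_S)-J$, as well as
\begin{equation}\label{eq:dictionary}
\partial_{G'}(S)=\frac{Dn}2\,\Prob(Y\ne Y')\qquad\text{and}\qquad x(S)=\frac{\delta n}2.
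\end{equation}

By Lemma~\ref{lem:types} and~\eqref{eq:q}, every possible value of $(\mu_1,\dots,\mu_D)$ has conditional probability
\[\exp\Big(-\frac n2\sum_{i=1}^D\big(I(\mu_i)-J\big)+O(\log n)\Big)\le\exp\Big(-\frac n2D\Delta+O(\log n)\Big).\]
The inequality uses the convexity of relative entropy and the fact that all $\mu_i$ have the same marginals. There are polynomially many such values, so $D\Delta>K+\gamma$ holds for $S$ with probability at most $\exp(-n(K+\gamma)/2+O(\log n))$.

There are $O(n^2)$ possible pairs $(s,t)$, and each corresponds to $\binom{n/2}{sn/2}\binom{n/2}{tn/2}\le\e^{nK/2}$ sets $S$. By a union bound, with probability at least $1-\e^{-\gamma n/2+O(\log n)}$, every set $S$ satisfies $D\Delta\le K+\gamma$. On this event and for large $n$, Lemma~\ref{lem:stable} applies to $\mu_S$ for every $S\in\cL$. By~\eqref{eq:dictionary},
\[\partial_{G'}(S)\ge\frac{Dn}2\Big(\frac\delta2+\gamma\Big)\ge 2p\,x(S)+\gamma n.\qedhere\]
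\end{proof}

We can now remove the planting.

\begin{claim}\label{cl:Phi}
With high probability, $\Phi\ge\gamma n/2$.
\end{claim}
\begin{proof}
Let $Z'$ be the number of planted $x\in\cX$ with $\Phi_x\ge\gamma n$. Then $Z'\le Z$, and $\E Z'\ge\E Z/2$ for large $n$ by Claim~\ref{cl:planted}. By the Cauchy--Schwarz inequality and Claim~\ref{cl:second},
\[\Prob(\Phi\ge\gamma n)\ge\Prob(Z'>0)\ge\frac{(\E Z')^2}{\E[Z'^2]}\ge\frac{(\E Z)^2}{4\,\E[Z^2]}\ge n^{-O(1)}.\]
A switching in one of $M_1,\dots,M_D$ changes each $\partial_{G'}(S)$ by at most $2$, and leaves $\cX$ and $\cL$ unchanged. Hence it changes $\Phi$ by at most $2$. Lemma~\ref{lem:Azuma} and the last display imply that $\E\Phi\ge\gamma n-O(\sqrt{n\log n})$. A second application of Lemma~\ref{lem:Azuma} proves the claim.
\end{proof}

\noindent\textbf{Step 4: Completing the proof.}
Assume the conclusions of Claims~\ref{cl:small} and~\ref{cl:Phi}, and choose $x\in\cX$ with $\Phi_x>0$. Let $S$ be a non-empty proper subset of $[n]$.

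Suppose that $S\in\cL$. An edge of $M_0$ inside $S$ contributes $0$ to $x(S)$, and an edge of $M_0$ leaving $S$ contributes at most $1$. Therefore $\partial_{M_0}(S)\ge x(S)$, and
\[\partial_G(S)=\partial_{G'}(S)+\partial_{M_0}(S)>2p\,x(S)+x(S).\]
If $S\notin\cL$, let $T$ be the smaller of $S$ and its complement, so that $1\le|T|<\eps n$. Since $x([n])=0$, we have $x(S)\le|T|$. Claim~\ref{cl:small} then gives
\[\partial_G(S)=\partial_G(T)>(2p+1)|T|\ge(2p+1)x(S).\]
This proves Theorem~\ref{thm:cuts}.\qed

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main-b}: the threshold for large $p$}{Proof of Theorem 2}}\label{sec:large}

Using a large bisection together with eigenvalue estimates is the approach of Alon and Pra\l at~\cite{AP11}. We need a version of it which loses only an additive constant.

\begin{lemma}\label{lem:spectral}
Let $G$ be a $d$-regular graph on $[n]$ with $\lambda=\lambda(G)\le d/6$, and let $x$ be a bisection cutting $\kappa n/2$ edges. Then, every $S\subseteq[n]$ with $x(S)\ge0$ satisfies
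\[\partial_G(S)\ge\Big(\kappa-\frac{2\lambda^2}d\Big)x(S).\]
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G$. Then $x^{\mathsf T}Ax=(d-2\kappa)n$, and in particular $2\kappa\le d+\lambda$. Let $y$ be the vector equal to $1$ on $S$ and to $-1$ elsewhere. Write $y=m\mathbf 1+\delta x+z$, where $z$ is orthogonal to $\mathbf 1$ and $x$, so that $\delta=2x(S)/n\in[0,1]$. Set $W=\|z\|^2/n=1-m^2-\delta^2$.

The averages of $y$ over the two sides of $x$ are $m+\delta$ and $m-\delta$. Hence $|m|\le1-\delta$, and so $W\ge2\delta(1-\delta)$. Since $4\partial_G(S)=dn-y^{\mathsf T}Ay$, we obtain
\begin{align*}
\frac{4\partial_G(S)}n&\ge2\kappa\delta^2+(d-\lambda)W-2\lambda\delta\sqrt W\\
&\ge2\kappa\delta+(d-\lambda-\kappa)W-2\lambda\delta\sqrt W\\
&\ge2\kappa\delta+\frac d4W-2\lambda\delta\sqrt W\ \ge\ 2\kappa\delta-\frac{4\lambda^2\delta^2}d.
\end{align*}
The third inequality uses $d-\lambda-\kappa\ge(d-3\lambda)/2\ge d/4$. The lemma follows since $\delta^2\le\delta$.
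\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-b}]
We may assume that $\eta<1$. Let $G\sim G(n,d)$ and $\kappa=2\,\mathrm{mb}(G)/n$. We apply Theorem~\ref{thm:DMS} with $\eta/8$ in place of $\eta$, and take $p_1$ large.

In case (i), we have $d\ge3p$, so $d$ is large. With high probability,
\[\kappa\ge\frac d2+\Big(\mathsf P_*-\frac\eta8\Big)\sqrt d\ge2p+\frac\eta4\sqrt p-C\ge2p+9,\]
where $C$ is an absolute constant. By Theorem~\ref{thm:Friedman}, with high probability, $\lambda(G)\le2\sqrt d\le d/6$. Let $x$ be a maximum bisection. Lemma~\ref{lem:spectral} gives $\partial_G(S)\ge(\kappa-8)x(S)\ge(2p+1)x(S)$ whenever $x(S)\ge0$, and $\partial_G(S)\ge(2p+1)x(S)$ is trivial otherwise. Theorem~\ref{thm:Hakimi} with $b=(2p+1)x$ provides the orientation.

In case (ii), suppose that $G$ has a modulo $(2p+1)$-orientation. Each net outflow is an odd multiple of $2p+1$ of absolute value at most $d<4p$, and so it equals $\pm(2p+1)$. This is impossible if $d<2p+1$, so we may assume that $d\ge 2p+1\ge d_0$. The signs of the net outflows form a bisection which cuts at least $(2p+1)n/2$ edges, so $\kappa\ge2p+1$. However, with high probability,
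\[\kappa\le\frac d2+\Big(\mathsf P_*+\frac\eta8\Big)2\sqrt p\le2p-\frac\eta4\sqrt p.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the conclusion of Jaeger's conjecture holds for random regular graphs throughout the range $p\ge3$ in which the conjecture itself is false. Our argument does not reprove the cases $p=1$ and $p=2$. Indeed, the treatment of moderately small sets in Lemma~\ref{lem:key} relies on the inequality $D>16\log2\approx11.09$.

By Theorem~\ref{thm:main-b}, degree $4p-1$ is already sufficient when $p$ is large. It would be interesting to find the least $p$ for which this happens and, more generally, the least admissible odd degree for each small $p$.

A graph is \emph{strongly $\mathbb Z_{2p+1}$-connected} if, for every $\mathbb Z_{2p+1}$-valued function $\beta$ on its vertices with sum zero, it has an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod{2p+1}$ for every $v$. We expect the following strengthening of Theorem~\ref{thm:main-a}.

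\begin{conjecture}
For every fixed $p\ge1$, with high probability, $G(n,4p+1)$ is strongly $\mathbb Z_{2p+1}$-connected.
\end{conjecture}

For $p=1$, this is the random case of the conjecture of Jaeger, Linial, Payan and Tarsi~\cite{JLPT92} on $\mathbb Z_3$-connectivity. The obstacle for our method is that $\beta$ may depend on the graph, so the planting step would have to succeed for exponentially many functions at once.

\begin{thebibliography}{99}

\bibitem{AC08} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. 49th IEEE FOCS (2008), 793--802.

\bibitem{AP11} N.~Alon and P.~Pra\l at, \emph{Modular orientations of random and quasi-random regular graphs}, Combin. Probab. Comput. \textbf{20} (2011), 321--329.

\bibitem{BS18} \'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures Algorithms \textbf{53} (2018), 389--416.

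\bibitem{Bol88} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. \textbf{9} (1988), 241--244.

\bibitem{CLMS22} A.~Coja-Oghlan, P.~Loick, B.~F.~Mezei and G.~B.~Sorkin, \emph{The Ising antiferromagnet and max cut on random regular graphs}, SIAM J. Discrete Math. \textbf{36} (2022), 1306--1342.

\bibitem{DHP} M.~Delcourt, R.~Huq and P.~Pra\l at, \emph{Almost all 9-regular graphs have a modulo-5 orientation}, arXiv preprint (2022).

\bibitem{DMS17} A.~Dembo, A.~Montanari and S.~Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{Fri08} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem{Fri90} A.~M.~Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

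\bibitem{Hak65} S.~L.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{HLWZ18} M.~Han, J.~Li, Y.~Wu and C.-Q.~Zhang, \emph{Counterexamples to Jaeger's circular flow conjecture}, J. Combin. Theory Ser. B \textbf{131} (2018), 1--11.

\bibitem{HLMPW-IZ} L.~Hollom, L.~Lichev, A.~Mond, J.~Portier and Y.~Wang, \emph{Approximate Itai-Zehavi conjecture for random graphs}, arXiv preprint (2025).

\bibitem{HLMPW-mon} L.~Hollom, L.~Lichev, A.~Mond, J.~Portier and Y.~Wang, \emph{Monotonicity and decompositions of random regular graphs}, arXiv:2505.22875 (2025).

\bibitem{Jae84} F.~Jaeger, \emph{On circular flows in graphs}, Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984, 391--402.

\bibitem{Jae88} F.~Jaeger, \emph{Nowhere-zero flow problems}, Selected Topics in Graph Theory 3, Academic Press, 1988, 71--95.

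\bibitem{JLPT92} F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi, \emph{Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties}, J. Combin. Theory Ser. B \textbf{56} (1992), 165--182.

\bibitem{Jan95} S.~Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. \textbf{4} (1995), 369--405.

\bibitem{LTWZ18} J.~Li, C.~Thomassen, Y.~Wu and C.-Q.~Zhang, \emph{The flow index and strongly connected orientations}, European J. Combin. \textbf{70} (2018), 164--177.

\bibitem{LTWZ13} L.~M.~Lov\'asz, C.~Thomassen, Y.~Wu and C.-Q.~Zhang, \emph{Nowhere-zero 3-flows and modulo $k$-orientations}, J. Combin. Theory Ser. B \textbf{103} (2013), 587--598.

\bibitem{MRRW97} M.~Molloy, H.~Robalewska, R.~W.~Robinson and N.~C.~Wormald, \emph{1-factorizations of random regular graphs}, Random Structures Algorithms \textbf{10} (1997), 305--321.

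\bibitem{OW05} E.~Ordentlich and M.~J.~Weinberger, \emph{A distribution dependent refinement of Pinsker's inequality}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1836--1840.

\bibitem{PW20} P.~Pra\l at and N.~Wormald, \emph{Almost all 5-regular graphs have a 3-flow}, J. Graph Theory \textbf{93} (2020), 147--156.

\bibitem{Tho12} C.~Thomassen, \emph{The weak 3-flow conjecture and the weak circular flow conjecture}, J. Combin. Theory Ser. B \textbf{102} (2012), 521--529.

\bibitem{Wor99} N.~C.~Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics 1999, London Math. Soc. Lecture Note Ser. \textbf{267}, 239--298.

\end{thebibliography}

\appendix

\section{\texorpdfstring{Proof of Lemma~\ref{lem:numeric}}{Proof of Lemma 3.2}}\label{sec:appendix}

We begin with two estimates for the binary entropy.

\begin{claim}\label{cl:entropy}
For every $w\in[0,1]$,
\begin{enumerate}
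\item[(a)] $h(w)\psi(w)\le4\log2\cdot w(1-w)$, and
\item[(b)] $h(w)\le0.107+2.5\,w(1-w)$.
\end{enumerate}
\end{claim}
\begin{proof}
We may assume that $w\in(0,1)$. Set $z=(1-2w)^2$, so that $4w(1-w)=1-z$. By~\eqref{eq:series},
\[\frac{4w(1-w)}{\psi(w)}=1-\sum_{j\ge1}\frac{2z^j}{4j^2-1},\]
and hence
\[\frac{4\log2\cdot w(1-w)}{\psi(w)}-h(w)=\sum_{j\ge1}c_jz^j,\qquad\text{where}\quad c_j=\frac{1+1/(2j)-2\log2}{4j^2-1}.\]
We have $c_j<0$ for all $j\ge2$. Also $\sum_{j\ge1}c_j=0$, because $\sum_{j\ge1}\frac1{2j(2j-1)}=\log2$ and $\sum_{j\ge1}\frac2{4j^2-1}=1$. Therefore $\sum_jc_jz^j\ge z\sum_jc_j=0$, which proves (a).

For (b), note that $z^3-(3z-1)/4=(z-1/2)^2(z+1)\ge0$. Keeping three terms of the series for $h$ gives
\begin{align*}
h(w)-2.5\,w(1-w)&\le\log2-\frac58+\frac z8-\frac{z^2}{12}-\frac{z^3}{30}\\
&\le\log2-\frac58+\frac1{120}+\frac z{10}-\frac{z^2}{12}\le\log2-\frac58+\frac1{120}+\frac3{100}<0.107.\qedhere
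\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numeric}]
Set $w=s+t$. We consider two cases.

\medskip\noindent\textbf{Case 1: $w\le1/2$.}
By concavity, $K\le2h(1/4)<1.13$, so $K\delta^2\le1.22\,\delta^2$. Moreover, $W=2w(1-w)+4st\ge2w(1-w)$ and $u\ge2t$. It is thus enough to show that
\begin{equation}\label{eq:case1}
(h(s)+h(t))\psi(w)<3w(1-w)+6t.
\end{equation}
Since $s\le w\le1/2$, Claim~\ref{cl:entropy}(a) gives
\[h(s)\psi(w)\le h(w)\psi(w)\le2.78\,w(1-w).\]
This proves~\eqref{eq:case1} if $t=0$, so assume that $t>0$. As $h(w)\ge w\log(1/w)$, Claim~\ref{cl:entropy}(a) also gives $\psi(w)\log(1/w)\le3$. Next,
\[h(t)\le t\log(\e/t)=t\log(1/w)+t\log(\e w/t).\]
Using $\psi(w)\le1$ and the inequality $\log a\le3+a/\e^4$, valid for all $a>0$, we obtain
\[h(t)\psi(w)\le3t+t\log(\e w/t)\le6t+w/\e^3\le6t+0.1\,w(1-w).\]
Adding the bounds on $h(s)\psi(w)$ and $h(t)\psi(w)$ proves~\eqref{eq:case1}.

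\medskip\noindent\textbf{Case 2: $w>1/2$.}
Now $\psi_*=1$, and Claim~\ref{cl:entropy}(b) gives $K\le0.214+1.25\,W$. Recall that $W=2g+u$, where $g=\delta(1-\delta)\le1/4$. Therefore,
\begin{align*}
1.5\,W+3u+1.22\,\delta^2-K(1+\delta^2)&\ge(2g+u)(0.25-1.25\,\delta^2)+3u+1.006\,\delta^2-0.214\\
&\ge0.5\,g+2u+0.381\,\delta^2-0.214\\
&\ge0.5\,\delta-0.12\,\delta^2+2u-0.214.
\end{align*}
If $\delta\ge1/2$, then $0.5\,\delta-0.12\,\delta^2\ge0.22$, and the last expression is positive. If $\delta<1/2$, then $2t=w-\delta\ge1/2-\delta$ and $2(1-s)=2-w-\delta\ge1/2$, so $2u\ge1/2-\delta$. The last expression is then at least $0.5-0.5\,\delta-0.12\,\delta^2-0.214\ge0.006$, which completes the proof.
\end{proof}

\end{document}
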